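# Weak isotropy of involutions: a local–global principle and Springer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bröcker–Prestel local–global principle for weak isotropy of involutions of either kind on simple algebras of arbitrary index. We also prove Springer's odd degree theorem for weak isotropy whenever the index is a power of 2. The same method gives two counterexamples. An anisotropic unitary involution of index 3 can become isotropic over an extension of degree 5, which answers a question of Parimala, Sridharan and Suresh negatively. Becher's conjecture on the pythagorean index is false.

## 1. Introduction

Let $F$ be a (formally) real field. An *$F$-algebra with involution* $(A,\sigma)$ is a finite-dimensional semisimple $F$-algebra with an $F$-linear involution whose symmetric central elements form $F$. The involution is *weakly isotropic* if $\sum_i\sigma(x_i)x_i=0$ for some $x_i\in A$, not all zero. Otherwise it is *strongly anisotropic*. If $\sigma$ is adjoint to a quadratic or hermitian form $h$, weak isotropy means that some multiple $h\perp\dots\perp h$ is isotropic.

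### The local–global principle

A valuation is *real* if its residue field is real. Bröcker [Br] and Prestel [Pr] proved that a quadratic form is weakly isotropic if it is so over all real closures and over the henselizations at all nontrivial real valuations.

Astier and Unger [AU] extended this to involutions of the first kind on algebras that have index at most 2 over the pythagorean closure of $F$, and to decomposable involutions. Kulshrestha [Ku] treated index 2 using gauges. Earlier, Lewis, Scheiderer and Unger [LSU] had treated fields with the effective diagonalization property (ED). The argument of [AU] uses the anisotropic splitting conjecture, which is known in index 2 but open in general. We remove all these restrictions.

**Theorem A.** *Let $(A,\sigma)$ be a simple algebra with involution of either kind over a real field $F$. Then $\sigma$ is weakly isotropic if and only if it is weakly isotropic*

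1. *over every real closure of $F$, and*
2. *over the henselization of $F$ at every real valuation whose value group is not divisible by $2\operatorname{ind}A$.*

### Odd degree extensions

Springer's theorem says that anisotropic quadratic forms stay anisotropic over extensions of odd degree. Parimala, Sridharan and Suresh [PSS] proved the analogue for involutions of the first kind in index 2, and gave a unitary counterexample. They then suggested the following version, which is question (i′) of [BQ]:

> Does an anisotropic involution on $A$ stay anisotropic over every extension of degree prime to $2\operatorname{ind}A$?

The answer is yes for totally decomposable involutions and in some small degrees [BQ]. Nokhodkar [No] recently proved it for Galois extensions, and records the general question as open. For weak isotropy of involutions of the first kind, the case of ED fields follows from [LSU].

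**Theorem B.** *Suppose that $\operatorname{ind}A$ is a power of 2, as it always is for involutions of the first kind. If $\sigma$ is strongly anisotropic, then it stays strongly anisotropic over every extension of odd degree.*

This implies the weak form of the anisotropic splitting conjecture in every index (Corollary 9). The hypothesis on the index cannot be replaced by coprimality.

**Theorem C.** *Over $F=\mathbb Q(t)$ there is a strongly anisotropic unitary involution, on an algebra of index 3, that becomes isotropic over an extension of degree 5. In particular, the question above has a negative answer.*

We do not settle the question for ordinary isotropy of involutions of the first kind.

### The pythagorean index

An extension $K/F$ is *totally positive* if every semiordering of $F$ extends to $K$. Equivalently, every strongly anisotropic quadratic form over $F$ stays strongly anisotropic over $K$ [Be, Lemma 3.1]. The *pythagorean index* $\operatorname{pind}A$ of a central simple algebra is its index over the pythagorean closure of its centre.

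Becher [Be] conjectured that $\operatorname{pind}A_K=\operatorname{pind}A$ whenever $A$ has exponent 2 and $K/F$ is totally positive. Special cases are proved in [Be], [MS] and [MPS]. In particular, the conjecture holds for $\operatorname{ind}A\le4$ [MPS], so the following counterexample has the least possible index.

**Theorem D.** *There are a totally positive extension $K/F$ of degree 6 and a tensor product $A$ of three quaternion $F$-algebras such that $\operatorname{pind}A=8$ and $\operatorname{ind}A_K\le4$.*

### Method

Becher and Unger [BU, Lemma 6.1 and Theorem 6.5] prove Pfister's local–global principle for involutions by passing to a maximal counterexample with Zorn's lemma. They then combine the information obtained from $\sqrt a$ and $\sqrt{-a}$ to show that the maximal field has only one quadratic extension.

For weak isotropy this combination step fails, since orderings alone do not detect weak isotropy. It does work for *approximate* solutions of $\sum\sigma(x_i)x_i=-1$, with preorderings in place of field extensions (Proposition 4). A sufficiently good approximate solution then yields an exact one (Lemma 3). The argument is also related to Ransford's proof of the Stone–Weierstrass theorem [Ra].

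### Conventions

All fields have characteristic 0. We use standard facts on orderings and valuations from [Pr] and [EP]. In particular, a preordering is the intersection of the orderings containing it.

If $\sigma$ is anisotropic, it is adjoint to a hermitian form $h=\langle d_1,\dots,d_r\rangle$ over a division algebra with involution $(D,\theta)$ [KMRT, §4]. For an extension $K/F$, the involution $\sigma_K$ is then weakly isotropic if and only if there is a nonempty relation

$$\sum_\nu\theta(x_\nu)c_\nu x_\nu=0,\qquad 0\ne x_\nu\in D_K,\quad c_\nu\in\{d_1,\dots,d_r\}.\tag{1}$$

Let $(K,v)$ be henselian, with value group $\Gamma_K$ and residue field $k$ of characteristic 0. Then $v$ extends uniquely to every finite-dimensional division $K$-algebra $D$, and the extension is invariant under $K$-linear involutions. Ostrowski's theorem for division algebras (see [TW]) gives

$$[D:K]=[\overline D:k]\,[\Gamma_D:\Gamma_K].\tag{2}$$

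## 2. Approximating $-1$

Let $\Sigma(A)$ be the set of sums of elements $\sigma(x)x$. Write $x\preceq y$ if $y-x\in\Sigma(A)$. This relation is preserved by addition, by multiplication with sums of squares of $F$, and by the maps $x\mapsto\sigma(a)xa$.

**Lemma 1.** *For every symmetric $b\in A$ there is $c\in F$ such that $c-1$ is a sum of squares and $b^2\preceq c$.*

*Proof.* Let $X^n+\sum_{i<n}p_iX^i$ be the minimal polynomial of $b$, and put $c=2+\sum p_i^2$. Let $\beta$ be a root of this polynomial in an ordered extension of $F$. If $\beta^2>1$, the Cauchy–Schwarz inequality gives
$$\beta^{2n}\le\Big(\sum p_i^2\Big)\frac{\beta^{2n}}{\beta^2-1}.$$
Hence $\beta^2<c$ in all cases.

The ring $F[b]$ consists of symmetric elements and is a product of local artinian rings $R$. It suffices to show that $c-b^2$ is a sum of squares in each $R$. Elements of $R$ with residue 1 are squares. So a unit of $R$ is a sum of squares as soon as its residue is one.

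If the residue field is real, this applies to $c-b^2$, whose residue is totally positive. If it is nonreal, this applies to $-1$, and then every element of $R$ is a sum of squares. ∎

**Lemma 2.** *The involution $\sigma$ is weakly isotropic if and only if $-1\in\Sigma(A)$.*

*Proof.* The condition is clearly sufficient. If $A$ is not simple, it has two simple factors interchanged by $\sigma$, and $x=(1,-1)$ satisfies $\sigma(x)x=-1$.

Let $A$ be simple and $\sigma$ weakly isotropic. Then $J=\{x:\sigma(x)x\preceq0\}$ is nonzero and stable under right multiplication. It is closed under addition because
$$\sigma(x+y)(x+y)\preceq2\sigma(x)x+2\sigma(y)y.$$
For $a\in A$, apply Lemma 1 to $b=\sigma(a)a$. We get $b\preceq(1+b^2)/2\preceq c$, so $\sigma(ax)ax\preceq c\,\sigma(x)x$. Thus $J$ is a two-sided ideal, and $1\in J$. ∎

Let $m$ be the dimension of the space of symmetric elements. For $b$ and $c$ as in Lemma 1 we have $(b/(mc))^2\preceq1/m$. We may therefore fix a basis $e_1,\dots,e_m$ of this space with $e_j^2\preceq1/m$ for all $j$. Over any extension of $F$, put
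$$N\Big(\sum x_je_j\Big)=\sum x_j^2 .$$

**Lemma 3.** *Let $K/F$ be a field extension, let $s\in\Sigma(A_K)$, and let $r<1$ be rational. If $r-N(1+s)$ is a sum of squares in $K$, then $\sigma_K$ is weakly isotropic.*

*Proof.* Write $1+s=\sum x_je_j$. Summing the inequalities $2x_je_j\preceq x_j^2+e_j^2$ gives
$$2\preceq2(1+s)\preceq N(1+s)+1\preceq r+1.$$
Hence $r-1\in\Sigma(A_K)$, and so $-1\in\Sigma(A_K)$. ∎

The next proposition is our version of the Becher–Unger argument.

**Proposition 4.** *If $\sigma$ is strongly anisotropic, there is an ordering $P$ of $F$ such that $N(1+s)>_P\frac12$ for all $s\in\Sigma(A)$.*

*Proof.* Put $C=1+\Sigma(A)$. Since $0\notin C$, the function $N$ does not vanish on $C$. Call a preordering $T$ *admissible* if $r-N(x)\notin T$ for all $x\in C$ and all rational $r<1$. The sums of squares form an admissible preordering by Lemma 3. By Zorn's lemma there is a maximal admissible preordering $T$. It suffices to show that $T$ is an ordering.

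Suppose that $a\notin T\cup-T$. Then $T+aT$ and $T-aT$ are preorderings strictly containing $T$. So there are $x,y\in C$ and a rational $r\in(0,1)$ with
$$r-N(x)\in T+aT,\qquad r-N(y)\in T-aT.$$
Put $\alpha=N(x)$ and $\beta=N(y)$. Choose $n\geq1$ with $r'=(1+\frac1n)r<1$, and set
$$z=\frac{\beta^nx+\alpha^ny}{\alpha^n+\beta^n}.$$
The two weights are sums of squares and add up to 1, so $z\in C$.

Fix an ordering containing $T$. It contains $a$ or $-a$, so $\min(\alpha,\beta)\le r$ in this ordering. By symmetry assume $\rho=\alpha/\beta\le1$. Convexity of $N$ gives
$$N(z)\le\frac{\beta^n\alpha+\alpha^n\beta}{\alpha^n+\beta^n}
=\alpha\Big(1+\frac{\rho^{n-1}(1-\rho)}{1+\rho^n}\Big)\le\Big(1+\frac1n\Big)\alpha\le r'.$$
Here we used $n\rho^{n-1}(1-\rho)\le1-\rho^n\le1$.

Thus $r'-N(z)$ lies in every ordering containing $T$, and hence in $T$. This contradicts admissibility. ∎

**Corollary 5.** *Let $F$ have finite transcendence degree over $\mathbb Q$, and let $\sigma$ be strongly anisotropic. Then $\sigma$ stays strongly anisotropic either over $\mathbb R$, for some embedding $F\to\mathbb R$, or over the henselization $F^h$ at some real valuation of rank one. In the second case the residue field has smaller transcendence degree than $F$.*

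*Proof.* Take $P$ from Proposition 4. If $P$ is archimedean, it embeds $F$ densely in $K=\mathbb R$.

Otherwise the convex hull of $\mathbb Z$ is a proper valuation ring of $F$ containing $\mathbb Q$. It has finite rank, so it lies in a valuation ring $O$ of rank one. This ring is convex, its residue field is real, and its maximal ideal consists of $P$-infinitesimals. The residue field has smaller transcendence degree because the valuation is nontrivial on $F$ and trivial on $\mathbb Q$. Since the rank is one, $F$ is dense in $K=F^h$.

In either case, suppose that $\sigma_K$ is weakly isotropic. By Lemma 2, $1+\sum\sigma(x_i)x_i=0$ for some $x_i\in A_K$. Approximating the $x_i$ by elements of $A$ gives $s\in\Sigma(A)$ with $N(1+s)<_P\frac12$, a contradiction. ∎

## 3. Proof of Theorem A

To pass from Corollary 5 to arbitrary fields, we need a property of valuations that survives limits and forces them to be nontrivial.

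Let $(K,v)$ be a valued field with valuation ring $O$, maximal ideal $\mathfrak m$ and real residue field $k$. A *model* of a $K$-algebra with involution $(A,\sigma)$ is the $O$-span $\mathcal A$ of a $K$-basis of $A$ such that

- $\mathcal A$ is a $\sigma$-stable subring containing 1, and
- the trace form of the regular representation has unit discriminant on this basis.

Call $v$ *bad* if there is no model. Models extend to valued field extensions. The existence of a model is a first-order condition on the valued field and the structure constants of $(A,\sigma)$.

The reduction $\overline A=\mathcal A/\mathfrak m\mathcal A$ of a model is a $k$-algebra with involution. Indeed, its trace form is nondegenerate, so it is semisimple. Let $(u_i)$ and $(u_i')$ be dual bases of $\mathcal A$ for the trace form. The map $x\mapsto\sum u_ixu_i'$ is a projection onto the centre, both in $A$ and in $\overline A$, as one checks on matrix algebras. Hence central elements of $\overline A$ lift to central elements of $\mathcal A$. After averaging with $\sigma$, symmetric central elements lift to $K\cap\mathcal A=O$.

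**Lemma 6.** *Let $\mathcal A$ be a model, with reduced involution $\bar\sigma$.*

(a) *If $\bar\sigma$ is strongly anisotropic, then so is $\sigma$, and $\mathcal A$ is the only model.*

(b) *If $v$ is henselian and $\sigma$ is strongly anisotropic, then so is $\bar\sigma$.*

*Proof.* (a) A nontrivial relation $\sum\sigma(x_i)x_i=0$ can be scaled so that all $x_i$ lie in $\mathcal A$ and some $x_i$ lies outside $\mathfrak m\mathcal A$. It then reduces to a nontrivial relation. This proves the first claim.

Let $\mathcal B$ be another model, and suppose $x\in\mathcal B\setminus\mathcal A$. Choose $\lambda\in\mathfrak m$ with $y=\lambda x\in\mathcal A\setminus\mathfrak m\mathcal A$. Since $\sigma(x)x\in\mathcal B$ is integral over $O$, the residue of $\sigma(y)y=\lambda^2\sigma(x)x$ is nilpotent. But this residue is nonzero and symmetric, and for an anisotropic involution the square of a nonzero symmetric element is nonzero. This is a contradiction. Hence $\mathcal B\subseteq\mathcal A$, and equality follows because both discriminants are units.

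(b) Suppose that $\bar\sigma$ is weakly isotropic. By Lemma 2 there is $s\in\Sigma(A)$ with $u=-s\in1+\mathfrak m\mathcal A$. The characteristic polynomial of $u$ acting on $\mathcal A$ reduces to a power of $X-1$. So $O[u]$ is a henselian local ring in which $u$ has residue 1. Thus $u=w^2$ for some $w\in O[u]$, and $\sigma(w)w+s=0$, a contradiction. ∎

**Lemma 7.** *If $v$ is henselian, $\sigma$ is anisotropic, and $\Gamma_K$ is divisible by $2\operatorname{ind}A$, then there is a model.*

*Proof.* Let $\sigma$ be adjoint to $\langle d_1,\dots,d_r\rangle$ over $(D,\theta)$. The degree $[D:K]$ divides $2(\operatorname{ind}A)^2$. Since $\Gamma_D$ is torsion-free, (2) forces $\Gamma_D=\Gamma_K$ and $[\overline D:k]=[D:K]$.

The valuation ring $O_D$ is therefore spanned by a lift of a $k$-basis of $\overline D$. Its discriminant is a unit, since $\overline D$ is semisimple of characteristic 0. After multiplying the $d_i$ by squares of $K$, we may assume that they are units. Then $M_r(O_D)$ is a model. ∎

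**Proposition 8.** *If $\sigma$ is strongly anisotropic over $F$, then it stays so over some extension $K$ that is either real closed or carries a bad real henselian valuation.*

*Proof.* First let $F$ have finite transcendence degree, and argue by induction on that degree. Apply Corollary 5. We are done unless $\sigma$ is strongly anisotropic over a rank one henselization $F^h$ and has a model $\mathcal A$ there.

In that case Lemma 6(b) shows that the reduction $(\overline A,\bar\sigma)$ is strongly anisotropic over the residue field $k$. By induction there is an extension $k'/k$ as in the proposition for $(\overline A,\bar\sigma)$.

Choose a henselian valued extension $(K,v)$ of $F^h$ with residue field $k'$ and divisible value group. By Lemma 6(a), $\sigma_K$ is strongly anisotropic and the extension of $\mathcal A$ is its only $v$-model. If $k'$ is real closed, so is $K$.

Otherwise $k'$ has a bad real henselian valuation $u$. The composite $w$ of $v$ and $u$ is a real henselian valuation of $K$. Suppose that some basis spans a $w$-model. The same basis spans a $v$-model, which must be the extension of $\mathcal A$. The residues of the basis then span a $u$-model of $\overline A_{k'}$, a contradiction. So $w$ is bad.

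Now let $F$ be arbitrary, and fix a basis of $A$. Let $F_i$ run over the finitely generated subfields containing the structure constants of $(A,\sigma)$. The $F_i$-span of the basis is a strongly anisotropic $F_i$-algebra with involution. Choose $K_i/F_i$ for it by the first part.

Take an ultrafilter containing all the sets $\{j:F_j\supseteq F_i\}$, and let $K$ be the ultraproduct of the $K_i$. Then $F$ embeds in $K$. One of the two alternatives holds for almost all $i$. Each alternative, and also strong anisotropy, is expressed by a set of first-order conditions in the structure constants. By Łoś's theorem, $K$ has the required properties. ∎

*Proof of Theorem A.* The local conditions are clearly necessary. Suppose that $\sigma$ is strongly anisotropic, and take $K$ from Proposition 8. If $K$ is real closed, it contains a real closure of $F$, so condition 1 fails.

Otherwise, restrict the bad valuation of $K$ to a real valuation $v$ of $F$. The henselization $F^h$ at $v$ embeds in $K$ as a valued field. So over $F^h$ the involution is strongly anisotropic and has no model. By Lemma 7, the value group of $v$ is not divisible by $2\operatorname{ind}A_{F^h}$. This number divides $2\operatorname{ind}A$, so condition 2 fails. ∎

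The proof shows that in condition 2 it suffices to test those henselizations over which $(A,\sigma)$ has no model.

## 4. Proof of Theorem B

Suppose that $\sigma$ is strongly anisotropic and $\sigma_L$ is weakly isotropic, where $[L:F]$ is odd. The division algebra, the hermitian form, the extension $L/F$ and a relation (1) are all defined over a finitely generated field. We may therefore assume that $F$ has finite transcendence degree, and we argue by induction on it.

Apply Corollary 5. Any embedding $F\to\mathbb R$ extends to $L$, so the first alternative is impossible. In the second, $L\otimes_FF^h$ has a field factor of odd degree over $F^h$. Replace $F$ by $F^h$ and $L$ by this factor. Now $(F,v)$ is henselian, and the theorem holds over all finite extensions of its residue field $k$. (Over nonreal fields it is vacuous.)

Over this new field, let $\sigma$ be adjoint to $h=\langle d_1,\dots,d_r\rangle$ over $(D,\theta)$. Then $[D:F]$ is a power of 2. Let $\ell$ be the residue field of $L$.

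**Step 1: the valuation on $D_L$.** A tensor product of division algebras of coprime dimensions is a division algebra, because both dimensions divide the dimension of every left ideal. This applies to $D_L$ and, by (2), to $\overline D\otimes_k\ell$. In particular, $\overline D\otimes_k\ell$ embeds in $\overline{D_L}$.

The groups $\Gamma_D/\Gamma_F$ and $\Gamma_L/\Gamma_F$ also have coprime orders. Comparing (2) for $D$, $L$ and $D_L$ gives
$$\overline{D_L}=\overline D\otimes_k\ell,\qquad\Gamma_{D_L}=\Gamma_D+\Gamma_L.$$
Thus $\Gamma_{D_L}/\Gamma_D$ has odd order, and $2\Gamma_{D_L}\cap\Gamma_D=2\Gamma_D$.

**Step 2: reduction of the relation.** We may replace $d_i$ by $\theta(a_i)d_ia_i$ with $a_i\in D^\times$. So we may assume that values $v(d_i)$ which are congruent modulo $2\Gamma_D$ are equal.

Take a relation (1) over $L$, numbered so that the terms of least value are those with $\nu\le n$. Replacing each $x_\nu$ by $x_\nu x_1^{-1}$, we may assume $x_1=1$. For $\nu\le n$ we then have $v(c_\nu)+2v(x_\nu)=v(c_1)$. By Step 1, $v(c_\nu)=v(c_1)$ and $v(x_\nu)=0$.

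Put $\tau(x)=c_1^{-1}\theta(x)c_1$ and $u_\nu=c_1^{-1}c_\nu$. Then $\tau$ is an involution of $D$ fixing the units $u_1,\dots,u_n$. Multiplying the relation on the left by $c_1^{-1}$ and reducing gives
$$\sum_{\nu\le n}\bar\tau(\bar x_\nu)\,\bar u_\nu\,\bar x_\nu=0\quad\text{in }\overline D\otimes_k\ell.$$

Let $k'$ be the field of $\bar\tau$-symmetric central elements of $\overline D$. Then $[\overline D:k']$ is a power of 2, and $k'\otimes_k\ell$ is a field of odd degree over $k'$. By induction, $\langle\bar u_1,\dots,\bar u_n\rangle$ is weakly isotropic over $(\overline D,\bar\tau)$.

**Step 3: lifting.** We obtain units $y_\mu\in D$ and indices $\nu(\mu)\le n$ such that the nonempty sum $\sum_\mu\tau(y_\mu)u_{\nu(\mu)}y_\mu$ has residue zero. Let $b$ be its first term and $c$ the sum of the other terms.

The element $g=-b^{-1}c$ has residue 1. By Hensel's lemma, $g=w^2$ for some $w$ in the field $F[g]$. Since $\tau(g)b=-c=bg$, we also have $\tau(w)b=bw$. Therefore $\tau(w)bw=bg=-c$.

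Replacing $y_1$ by $y_1w$ thus makes the sum zero. Multiplying on the left by $c_1$ gives a relation (1) over $F$, a contradiction. ∎

**Corollary 9.** *A strongly anisotropic orthogonal involution on $A$ stays strongly anisotropic over the function field $F(A)$ of the Severi–Brauer variety of $A$.*

*Proof.* Karpenko [Ka] proved that an orthogonal involution which becomes isotropic over a generic splitting field becomes isotropic over some extension of odd degree. If $\sigma_{F(A)}$ is weakly isotropic, this applies to the involution $(x_{ij})\mapsto(\sigma(x_{ji}))$ on $M_n(A)$ for some $n$. That contradicts Theorem B. ∎

## 5. Proof of Theorem C

We start with an involution that becomes weakly isotropic in degree 3, in the spirit of the example in [PSS]. We then use Lemma 3 to merge a cubic and a quadratic extension into one field of degree 5.

**The algebra.** Let $\omega$ be a primitive cube root of unity, and let $Z=\mathbb Q(\sqrt[3]2,\omega)\subset\mathbb C$. Let $\rho$ generate $\operatorname{Gal}(Z/\mathbb Q(\omega))$. Form the skew polynomial ring $Z[j]$ with $jz=\rho(z)j$, and put
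$$t=j^3,\qquad F=\mathbb Q(t),\qquad D=Z[j]\otimes_{\mathbb Q[t]}F.$$
Then $D$ is a division algebra of degree 3 over $F(\omega)$.

Conjugation by complex conjugation inverts $\rho$. Hence $\theta(zj^n)=j^n\bar z$ defines a unitary involution, and $(D,\theta)$ is an $F$-algebra with involution.

This involution is strongly anisotropic. Indeed, let $x_\nu\in D$ be not all zero. After clearing denominators they lie in $Z[j]$. Let $n$ be their largest degree, and let $z_\nu j^n$ be the term of degree $n$ of $x_\nu$. The term of degree $2n$ of $\sum\theta(x_\nu)x_\nu$ is $j^n\big(\sum|z_\nu|^2\big)j^n\ne0$.

**Two extensions.** Let $E=F(\eta)$ with $\eta^3=2$, and let $z=\sqrt[3]2\in Z\subset D$. In $D_E$ the elements $z$ and $\eta$ are distinct, symmetric and commute. They satisfy
$$\big((z-\eta)(2z+\eta)\big)^2+3\big((z-\eta)\eta\big)^2=4(z-\eta)(z^3-\eta^3)=0.$$
So $\theta_E$ is weakly isotropic, and $-1\in\Sigma(D_E)$ by Lemma 2. Clearly also $-1\in\Sigma(D_{F(\sqrt{-1})})$.

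Put $p(Y)=(Y^3-2)(Y^2+1)$. By the Chinese remainder theorem there is a sum $s(Y)$ of elements $\theta(x)x$, with $x\in D[Y]$, such that
$$1+s(Y)=p(Y)\,b(Y).$$
Here $Y$ is central and symmetric, and $b\in D[Y]$ has symmetric coefficients.

**The extension of degree 5.** Take $N$ for $(D,\theta)$ as in Section 2, and write $N(b(Y))=\sum g_iY^i\in F[Y]$. Put
$$B=1+\sum_i2^i(1+g_i^2),\qquad c=\frac1{2B}.$$

The polynomial $(1+U^2)p(Y)-c=pU^2+(p-c)$ is irreducible in $F[U,Y]$. Indeed, $p$ and $p-c$ are coprime, and $(c-p)/p$ has simple poles, so it is not a square in $F(Y)$. By Hilbert's irreducibility theorem for $\mathbb Q(t)$, there is $u\in F$ such that $p(Y)-c/(1+u^2)$ is irreducible over $F$. Let $y$ be a root and put $L=F(y)$. Then $[L:F]=5$.

At every ordering of $L$ we have $0<p(y)\le c<1$. This forces $|y|\le2$, and hence $N(b(y))\le B$. Consequently
$$N(1+s(y))=p(y)^2N(b(y))\le c^2B\le\tfrac14$$
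at every ordering of $L$. So $\frac14-N(1+s(y))$ is a sum of squares in $L$, and $\theta_L$ is weakly isotropic by Lemma 3.

For suitable $n$, the involution $(x_{ik})\mapsto(\theta(x_{ki}))$ on $M_n(D)$ is therefore isotropic over $L$. It is strongly anisotropic over $F$, and 5 is prime to $2\operatorname{ind}D=6$. ∎

## 6. Proof of Theorem D

The example rests on a product of three norm groups. Such products occur in the counterexamples of Gładki and Marshall to the pp conjecture [GM].

Let $k_0$ be a totally real cubic field, with real embeddings $\iota_1,\iota_2,\iota_3$. Choose $a_1,a_2\in k_0$ whose signs under these embeddings are $(+,-,-)$ and $(-,+,-)$. Then $a_3=a_1a_2$ has signs $(-,-,+)$. Under each embedding, the separable polynomial
$$f(X)=(X^2+a_1)(X^2+a_2)(X^2+a_3)$$
has exactly four real roots.

Put $\varphi(X)=f(X+\varepsilon)/f(X)$, where $\varepsilon>0$ is rational. The residue of $\varphi$ at a root $\alpha$ of $f$ is $f(\alpha+\varepsilon)/f'(\alpha)=\varepsilon+O(\varepsilon^2)$. Choose $\varepsilon$ so small that $\varphi$ has degree 6 and has positive residues at all real poles, under all three embeddings.

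The four real poles cut the circle $\mathbb P^1(\mathbb R)$ into four arcs. On each arc, $\varphi$ runs from $+\infty$ to $-\infty$. Since the poles are simple, we obtain:

$(*)$ *Under each embedding of $k_0$, every point of $\mathbb P^1(\mathbb R)$ has at least four real preimages of odd multiplicity under $\varphi$.*

Let $x$ be an indeterminate, and put $\ell=k_0(x)$, $s=\varphi(x)$ and $k=k_0(s)$. Then $[\ell:k]=6$.

**Lemma 10.** *The extension $\ell/k$ is totally positive.*

*Proof.* Let $q$ be a strongly anisotropic quadratic form over $k$. Apply Corollary 5 to its adjoint involution. By $(*)$, every embedding $k\to\mathbb R$ extends to $\ell$, which settles the first alternative.

In the second alternative, $q$ is strongly anisotropic over the henselization at a nontrivial real valuation $v$. This valuation is trivial on $k_0$. So it is discrete, and its residue field $\kappa$ is a real number field. Write $q\simeq q_1\perp\pi q_2$, where $\pi$ is a uniformizer and the $q_i$ are diagonal with unit entries.

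By Hensel's lemma, the residue forms $\bar q_1,\bar q_2$ are strongly anisotropic. By the Hasse–Minkowski theorem, each $\bar q_i$ is definite over some real closure $R_i$ of $\kappa$. (If $q_i$ has dimension zero, take any real closure.) Place $R_1$ and $R_2$ in one algebraic closure $\bar\kappa$.

Let $c\in\mathbb P^1(\kappa)$ be the residue of $s$. The fibre $\varphi^{-1}(c)\subset\mathbb P^1(\bar\kappa)$ has at most six points. By $(*)$, for each $i$ at least four of them are $R_i$-rational and have odd multiplicity. So some point of odd multiplicity is rational over both $R_1$ and $R_2$.

This point defines an extension $w$ of $v$ to $\ell$. Its ramification index is odd, and its residue field lies between $\kappa$ and $R_1\cap R_2$. Thus $\pi$ has odd normalized $w$-value, and both forms $\bar q_i$ stay strongly anisotropic over the residue field of $w$. It follows that $q_\ell$ is strongly anisotropic. ∎

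Now set
$$F=k(\!(t_1)\!)(\!(t_2)\!),\qquad K=\ell(\!(t_1)\!)(\!(t_2)\!),\qquad A=(-1,s)_F\otimes(a_1,t_1)_F\otimes(a_2,t_2)_F.$$
Then $[K:F]=6$.

**The extension $K/F$ is totally positive.** Every quadratic form over $F$ has the shape $q_0\perp t_1q_1\perp t_2q_2\perp t_1t_2q_3$, with the $q_i$ defined over $k$. By Springer's theorem on complete discretely valued fields, it is strongly anisotropic over $F$ if and only if every $q_i$ is so over $k$. The same holds for $K$ and $\ell$. Now apply Lemma 10.

**The pythagorean index of $A$ is 8.** Let $k_1$ be the pythagorean closure of $k_0$. All three orderings of $k_0$ extend to $k_1$. The sign vectors of $-1,a_1,a_2$ are multiplicatively independent, so $M=k_1(\sqrt{-1},\sqrt{a_1},\sqrt{a_2})$ has degree 8 over $k_1$.

The field $\Omega=k_1(\!(s)\!)(\!(t_1)\!)(\!(t_2)\!)$ is pythagorean and contains $F$, so it contains a pythagorean closure of $F$. The algebra $A_\Omega$ is an iterated twisted Laurent series ring over the field $M$, and hence a division algebra. Therefore $\operatorname{pind}A=8$.

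**The index of $A_K$ is at most 4.** In $\ell$ we have $s=n_1n_2n_3$, where
$$n_i=\frac{(x+\varepsilon)^2+a_i}{x^2+a_i}$$
is a norm from $\ell(\sqrt{-a_i})$. So $(-1,n_i)=(a_i,n_i)$ in the Brauer group of $\ell$. Since $a_3=a_1a_2$, this gives
$$(-1,s)=(a_1,n_1n_3)+(a_2,n_2n_3).$$
Hence $A_K$ is Brauer equivalent to $(a_1,n_1n_3t_1)_K\otimes(a_2,n_2n_3t_2)_K$. Thus $\operatorname{pind}A_K\le\operatorname{ind}A_K\le4$. ∎
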